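\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\LL}{\mathcal L}

\begin{document}

\begin{center}
{\large\bfseries Simple-injectivity and self-injectivity of perfect rings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bfseries Abstract}
\begingroup
\leftskip10truemm \rightskip10truemm \noindent
We prove that every left perfect right simple-injective ring is semiprimary
and right self-injective. This gives a positive answer to a question of
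Nicholson and Yousif. We also prove that every right perfect right
self-injective ring is semiprimary, and hence right pseudo-Frobenius.
Thus a one-sided self-injective ring is left perfect if and only if it is
right perfect, and the problem whether such rings are quasi-Frobenius is
equivalent to Faith's conjecture on semiprimary rings.
More generally, a right T-nilpotent radical of the endomorphism ring of an
injective object in a Grothendieck category is nilpotent.
\par
\endgroup

\section{Introduction}\label{sec:intro}

All rings in this paper are associative and have an identity.
The Jacobson radical of a ring $R$ is denoted by $J=J(R)$, and $J^0=R$.
We write $l(X)$ and $r(X)$ for the left and right annihilators of a subset
$X\subseteq R$. Osofsky and Kato showed that a left or right perfect ring
is quasi-Frobenius (QF) if it is self-injective on both sides
(see \cite{Osofsky,Kato}). It is an open problem whether self-injectivity
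on one side suffices. The special case of semiprimary rings is known as
\emph{Faith's conjecture} (see \cite{FH,NYbook}).

For a right self-injective ring, the problem thus has three forms,
according as the ring is left perfect, right perfect, or semiprimary.
The known partial answers have been proved under different ones of these
hypotheses. A right self-injective ring that is perfect on both sides is
QF if its second right socle is finitely generated as a right ideal
(see \cite{CH}), or if $J$ is countably generated as a left ideal
(see \cite{HS}). The semiprimary case is studied by means of bimodules over
division rings in \cite{ANY,Koike}. The right perfect case has an
additional difficulty: a right perfect ring may have zero right socle.

Following Harada, a ring $R$ is called \emph{right simple-injective} if
every homomorphism with simple image from a right ideal to $R_R$ is left
multiplication by an element of $R$. Nicholson and Yousif extended the
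theorem of Osofsky to left perfect rings that are simple-injective on both
sides (see \cite{NY}). A semiprimary right simple-injective ring is right
self-injective, by a result going back to Baba and Oshiro
(see \cite{BO,NY}). Nicholson and Yousif asked whether the same is true of
left perfect rings (see \cite{NY,NYbook}). We show that it is.

\begin{theorem}\label{thm:simple}
Every left perfect right simple-injective ring is semiprimary and right
self-injective.
\end{theorem}

The proof uses the operator $\Phi(A)=l(l(A))$ on two-sided ideals.
Between two consecutive powers of $J$, this operator never preserves the
limit of an infinite strictly monotone chain. The reason is that a single
multiplication can be prescribed on infinitely many independent simple
modules. Transfinite iteration then shows that such an ideal is fixed by
$\Phi$ as soon as it is comparable with its image. Hence the fixed ideals
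in each radical layer satisfy the ascending chain condition. This condition
replaces finite generation of $J/J^2$ in Osofsky's application of K\"onig's
lemma (see \cite{Osofsky}).

The iteration is of the kind used by Higgs for lattices isomorphic to their
ideal lattices (see \cite{Higgs}). For semiprimary rings, duality of the
radical layers as bimodules appears in \cite{ANY,Koike}. Here nilpotence of
$J$ is the conclusion, and only homomorphisms with simple image are assumed
to extend.

Right perfect rings require a different argument, which makes no use of the
socle. We let endomorphisms act on the left. The conventions for
T-nilpotence are given in Subsection~\ref{sec:perfect}.

\begin{theorem}\label{thm:endo}
Let $E$ be an injective object of a Grothendieck category, and let $J$ be
the Jacobson radical of $\End(E)$. Then $J$ is nilpotent in each of the
following cases.
\begin{enumerate}
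\item The ideal $J$ is right T-nilpotent.
\item The ideal $J$ is left T-nilpotent and $E$ is semiartinian.
\end{enumerate}
\end{theorem}

We obtain this theorem from the Baire category theorem, applied in a
complete quotient of $\End(E)$. The use of Baire's theorem to pass to
nilpotence is classical for Banach algebras (see \cite{Grabiner}). The
closest algebraic result we know is Iovanov's theorem that semiartinian
profinite algebras have nilpotent radical (see \cite{Iovanov}).

Together, the two theorems identify the classes of rings mentioned above.
Recall that $R$ is \emph{right Kasch} if every simple right module embeds
in $R_R$. It is \emph{right pseudo-Frobenius} if it is semiperfect and right
self-injective and has essential right socle.

\begin{corollary}\label{cor:main}
For any ring $R$, the following are equivalent.
\begin{enumerate}
\item The ring $R$ is semiprimary and right self-injective.
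\item The ring $R$ is left perfect and right self-injective.
\item The ring $R$ is right perfect and right self-injective.
\item The ring $R$ is left perfect and right simple-injective.
\item The ring $R$ is right perfect, right Kasch, and right simple-injective.
\end{enumerate}
A ring satisfying these conditions is right pseudo-Frobenius.
\end{corollary}

We add three comments on Corollary~\ref{cor:main}.
First, it does not prove Faith's conjecture. It shows that the three forms
of the problem concern exactly the same rings.
Second, a criterion for being QF that has been proved for one of the five
classes now holds for all of them. An instance is given in
Corollary~\ref{cor:QF}.
Last, the Kasch hypothesis in condition~(5) is necessary, and in
condition~(4) it is not enough to extend homomorphisms from finitely
generated right ideals.

Section~\ref{sec:prelim} collects the facts on perfect and simple-injective
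rings that we need. In Section~\ref{sec:double}, we study the operator
$\Phi$ and prove Theorem~\ref{thm:simple}. In Section~\ref{sec:endo}, we
prove Theorem~\ref{thm:endo} and Corollary~\ref{cor:main}, and we derive
consequences for quasi-injective and pure injective modules.
Section~\ref{sec:examples} contains examples concerning the hypotheses.

\section{Preliminaries}\label{sec:prelim}

The material in this section is known. We prove the statements on
simple-injective rings in the form in which they will be used.

\subsection{Perfect rings}\label{sec:perfect}

An ideal $I$ is called \emph{left T-nilpotent} if, for every sequence
$a_1,a_2,\ldots$ in $I$, one has $a_1a_2\cdots a_n=0$ for some $n$.
It is called \emph{right T-nilpotent} if the same holds for the products
$a_n\cdots a_2a_1$. Suppose that $R/J$ is semisimple. Then $R$ is
\emph{left perfect}, \emph{right perfect}, or \emph{semiprimary} if $J$ is
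left T-nilpotent, right T-nilpotent, or nilpotent, respectively.
All these rings are semiperfect.

A module, or an object of a Grothendieck category, is called
\emph{semiartinian} if each of its nonzero quotients has a simple subobject.
Every right module over a left perfect ring is semiartinian
(see \cite[Theorem P]{Bass}).

\begin{lemma}\label{lem:stable}
Let $I$ be a left or right T-nilpotent ideal. If $I^m=I^{m+1}$, then $I^m=0$.
\end{lemma}

\begin{proof}
By symmetry, assume that $I$ is left T-nilpotent. If $bI^m\ne0$, then
$bI\cdot I^m\ne0$, so $baI^m\ne0$ for some $a\in I$. If $I^m\ne0$, we may
start with $b=1$ and obtain a sequence in $I$ with $a_1\cdots a_n\ne0$ for
every $n$. This is impossible.
\end{proof}

\subsection{Simple-injective rings}\label{sec:simple}

We write $S=\Soc(R_R)$. If $R/J$ is semisimple, then $S=l(J)$, and every
right module annihilated by $J$ is semisimple. For the next two lemmas,
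compare \cite{BO,NY,NYbook}.

\begin{lemma}\label{lem:socle}
Let $R$ be a semiperfect right simple-injective ring.
\begin{enumerate}
\item One has $JS=0$, and $S_R$ has finite length.
\item Every homomorphism from a right ideal to $S_R$ is left multiplication
by an element of $R$.
\item If $R$ is left perfect, then $R$ is right Kasch.
\item If $R$ is right Kasch and $T\subsetneq T'$ are right ideals, then
$l(T')\subsetneq l(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K$ be a minimal right ideal, and suppose that $aK\ne0$ with
$a\in J$. The inverse of the isomorphism $K\to aK$ is left multiplication by
some $c$. Then $(1-ca)K=0$, although $1-ca$ is a unit. Thus $JS=0$.

Let $e$ be a primitive idempotent, and suppose that $eR$ contains a direct
sum $K_1\oplus K_2$ of minimal right ideals. The projection onto $K_1$ is
left multiplication by an element $c$, which we may replace by $ece$.
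Since $cK_2=0$, this element is a nonunit of the local ring $eRe$. Hence
$c\in J$ and $cK_1=0$, a contradiction. Therefore $\Soc(eR)$ is simple or
zero, and $S_R$ has finite length.

(2) By (1), a homomorphism to $S$ is a finite sum of homomorphisms with
simple image.

(3) In this case $\Soc(eR)$ is simple for every primitive idempotent $e$.
Let $f$ be another primitive idempotent. An isomorphism
$\Soc(eR)\to\Soc(fR)$ is left multiplication by some $c\in fRe$, and
$c\notin J$ by (1). Thus such an isomorphism exists only if $eR\cong fR$.
Up to isomorphism, there are as many indecomposable projective right modules
as simple right modules, and this number is finite. Hence every simple right
module is isomorphic to some $\Soc(eR)$.

(4) Choose $b\in T'\setminus T$. The cyclic module $(T+bR)/T$ has a simple
quotient, which embeds in $R$. The resulting map $T+bR\to R$ is left
multiplication by an element $c$ with $cT=0$ and $cb\ne0$.
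\end{proof}

\begin{lemma}\label{lem:semiprimary}
A semiprimary right simple-injective ring is right self-injective.
\end{lemma}

\begin{proof}
Let $T$ be a right ideal, and let $f:T\to R$ satisfy $f(T)J^n=0$.
We show by induction on $n$ that $f$ is a left multiplication.
For $n=0$ there is nothing to prove. If $n\ge1$, then
$f(TJ^{n-1})\subseteq l(J)=S$. By Lemma~\ref{lem:socle}(2), there is
$c\in R$ such that the map $g(t)=f(t)-ct$ vanishes on $TJ^{n-1}$.
Then $g(T)J^{n-1}=0$, and the induction hypothesis applies to $g$.
Since $J$ is nilpotent, Baer's criterion completes the proof.
\end{proof}

\section{Double annihilators and perfect simple-injective rings}
\label{sec:double}

We first determine how annihilators behave at limits of chains. We then use
this to find long products that are nonzero in the radical layers.
Until the proof of Theorem~\ref{thm:simple}, the ring $R$ is semiperfect,
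right Kasch, and right simple-injective. The word \emph{ideal} means
two-sided ideal.

\subsection{The double left annihilator}\label{sec:phi}

If $A$ is an ideal, then so are $l(A)$ and
$$
 \Phi(A)=l(l(A)).
$$
Note that both annihilators are taken on the left. One has $\Phi(R)=R$.
Two applications of Lemma~\ref{lem:socle}(4) give
\begin{equation}\label{eq:strict}
 A\subsetneq B\ \Longrightarrow\ \Phi(A)\subsetneq\Phi(B).
\end{equation}

\begin{lemma}\label{lem:mult}
For all ideals $A$ and $B$, one has $\Phi(A)\Phi(B)\subseteq\Phi(AB)$.
Moreover, $J^n\subseteq\Phi(J^n)$ for every $n\ge0$.
\end{lemma}

\begin{proof}
Let $x\in l(AB)$. Then $xA\subseteq l(B)$, so $\Phi(B)xA=0$.
Thus $\Phi(B)x\subseteq l(A)$, and $\Phi(A)\Phi(B)x=0$.
This proves the first assertion. Since $JS=0$ and $S=l(J)$, we have
$J\subseteq\Phi(J)$. Hence $J^n\subseteq\Phi(J)^n\subseteq\Phi(J^n)$.
\end{proof}

In the next lemma, simple-injectivity is applied to a right ideal that is
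not finitely generated.

\begin{lemma}\label{lem:chain}
Let $\delta$ be a nonzero limit ordinal, and let $(B_\alpha)_{\alpha<\delta}$
be a strictly decreasing chain of right ideals with intersection $B$.
If $B_0J\subseteq B$, then
$$
 \bigcup_{\alpha<\delta}l(B_\alpha)\subsetneq l(B).
$$
\end{lemma}

\begin{proof}
The right module $B_0/B$ is semisimple. For each $\alpha<\delta$, choose a
simple submodule $C_\alpha$ of $B_\alpha/B$ that is not contained in
$B_{\alpha+1}/B$. Then
$$
 C_\alpha\cap\sum_{\beta>\alpha}C_\beta
 \subseteq C_\alpha\cap(B_{\alpha+1}/B)=0,
$$
so the sum of the $C_\alpha$ is direct. Let $C\supseteq B$ be the right
ideal with $C/B=\bigoplus_\alpha C_\alpha$. Since $R$ is right Kasch, there
is a homomorphism $C/B\to S$ that is nonzero on every $C_\alpha$.
By Lemma~\ref{lem:socle}(2), the composite $C\to C/B\to S$ is left
multiplication by some $c\in R$. Then $cB=0$, whereas $cB_\alpha\ne0$ for
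every $\alpha<\delta$.
\end{proof}

For $n\ge0$, let $\LL_n$ be the set of ideals $A$ with
$J^{n+1}\subseteq A\subseteq J^n$. It is closed under unions and
intersections of nonempty chains.

\begin{lemma}\label{lem:limits}
Let $\delta$ be a nonzero limit ordinal, and let $(A_\alpha)_{\alpha<\delta}$
be a chain in $\LL_n$.
\begin{enumerate}
\item If the chain is strictly increasing, then
$\bigcup_\alpha\Phi(A_\alpha)\subsetneq\Phi\bigl(\bigcup_\alpha A_\alpha\bigr)$.
\item If the chain is strictly decreasing, then
$\Phi\bigl(\bigcap_\alpha A_\alpha\bigr)\subsetneq\bigcap_\alpha\Phi(A_\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A=\bigcup_\alpha A_\alpha$. By Lemma~\ref{lem:socle}(4), the ideals
$B_\alpha=l(A_\alpha)$ form a strictly decreasing chain. Its intersection
is $l(A)$, and
$$
 B_0J\subseteq l(J^{n+1})J\subseteq l(J^n)\subseteq l(A).
$$
The assertion is now Lemma~\ref{lem:chain}.

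(2) Let $A=\bigcap_\alpha A_\alpha$. Since
$A_0J\subseteq J^{n+1}\subseteq A$, Lemma~\ref{lem:chain} shows that the
ideal $L=\bigcup_\alpha l(A_\alpha)$ is properly contained in $l(A)$.
Lemma~\ref{lem:socle}(4) gives
$\Phi(A)\subsetneq l(L)=\bigcap_\alpha\Phi(A_\alpha)$.
\end{proof}

\begin{proposition}\label{prop:fixed}
The following statements hold for every $n\ge0$.
\begin{enumerate}
\item One has $\Phi(J^n)=J^n$.
\item If $A\in\LL_n$ and either $A\subseteq\Phi(A)$ or $\Phi(A)\subseteq A$,
then $\Phi(A)=A$.
\item The set $\{A\in\LL_n:\Phi(A)=A\}$ satisfies the ascending chain
condition.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that (1) implies (2) for a fixed $n$. By (1),
\eqref{eq:strict}, and Lemma~\ref{lem:mult}, the operator $\Phi$ maps
$\LL_n$ into itself.

Suppose that $A\in\LL_n$ and $A\subsetneq\Phi(A)$. Define ideals
$A_\alpha\in\LL_n$ for all ordinals $\alpha$ by
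$$
 A_0=A,\qquad A_{\alpha+1}=\Phi(A_\alpha),\qquad
 A_\delta=\bigcup_{\alpha<\delta}A_\alpha\quad(\delta\text{ a limit ordinal}).
$$
We check along with the construction that $A_\alpha\subsetneq\Phi(A_\alpha)$.
The successor step is \eqref{eq:strict}. At a limit ordinal $\delta$, the
chain $(A_\alpha)_{\alpha<\delta}$ is strictly increasing, so
Lemma~\ref{lem:limits}(1) gives
$$
 A_\delta=\bigcup_{\alpha<\delta}A_{\alpha+1}
 =\bigcup_{\alpha<\delta}\Phi(A_\alpha)\subsetneq\Phi(A_\delta).
$$
Thus the $A_\alpha$ are pairwise distinct. This is impossible, because
$\LL_n$ is a set.

If $\Phi(A)\subsetneq A$, we use the same recursion with intersections at
limit ordinals. At such an ordinal, Lemma~\ref{lem:limits}(2) gives
$\Phi(A_\delta)\subsetneq\bigcap_{\alpha<\delta}\Phi(A_\alpha)=A_\delta$.
Hence $\Phi(A_\alpha)\subsetneq A_\alpha$ for every ordinal $\alpha$, which
is again impossible. This proves that (1) implies (2).

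Statement (1) holds for $n=0$. If it holds for $n$, then (2) applies to
$J^{n+1}\in\LL_n$, since $J^{n+1}\subseteq\Phi(J^{n+1})$ by
Lemma~\ref{lem:mult}. Thus (1) holds for $n+1$. By induction, (1) and (2)
hold for every $n$.

For (3), suppose that $A_0\subsetneq A_1\subsetneq\cdots$ are ideals in
$\LL_n$ fixed by $\Phi$, and let $A$ be their union. Then
$A=\bigcup_i\Phi(A_i)\subsetneq\Phi(A)$ by Lemma~\ref{lem:limits}(1).
This contradicts (2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:simple}}\label{sec:proof-simple}

No T-nilpotence is assumed in the next proposition. In particular, it
applies to every right pseudo-Frobenius ring.

\begin{proposition}\label{prop:sequence}
Suppose that $J^m\ne J^{m+1}$ for every $m\ge0$. Then there are sequences
$(a_i)_{i\ge1}$ and $(b_i)_{i\ge1}$ in $J$ such that
$$
 a_1a_2\cdots a_n\notin J^{n+1}
 \quad\text{and}\quad
 b_n\cdots b_2b_1\notin J^{n+1}
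$$
for every $n\ge1$.
\end{proposition}

\begin{proof}
For $n,m\ge0$, set
$$
 T_{n,m}=\{x\in J^n:xJ^m\subseteq J^{n+m+1}\}.
$$
Then $T_{n,m}\in\LL_n$ and $T_{n,m}\subseteq T_{n,m+1}$.
By Proposition~\ref{prop:fixed}(1) and Lemma~\ref{lem:mult}, we have
$\Phi(T_{n,m})\subseteq J^n$ and
$$
 \Phi(T_{n,m})J^m=\Phi(T_{n,m})\Phi(J^m)
 \subseteq\Phi(T_{n,m}J^m)\subseteq\Phi(J^{n+m+1})=J^{n+m+1}.
$$
Thus $\Phi(T_{n,m})\subseteq T_{n,m}$, and equality holds by
Proposition~\ref{prop:fixed}(2). Let $T_n=\bigcup_mT_{n,m}$.
By Proposition~\ref{prop:fixed}(3), for each $n$ there is an integer $m(n)$
with $T_n=T_{n,m(n)}$.

We claim that, for every $x\in J^n\setminus T_n$, there is $a\in J$ with
$xa\in J^{n+1}\setminus T_{n+1}$. Otherwise $xJ\subseteq T_{n+1,m}$ for
$m=m(n+1)$. Then $xJ^{m+1}\subseteq J^{n+m+2}$, so $x\in T_{n,m+1}$,
a contradiction.

The hypothesis says that $1\notin T_0$. Applying the claim repeatedly, we
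obtain $a_1,a_2,\ldots\in J$ with $a_1\cdots a_n\notin T_n$ for every $n$.
Since $J^{n+1}\subseteq T_n$, this is the first sequence.

For the second sequence, use the ideals
$T'_{n,m}=\{x\in J^n:J^mx\subseteq J^{n+m+1}\}$. They satisfy
$$
 J^m\Phi(T'_{n,m})=\Phi(J^m)\Phi(T'_{n,m})
 \subseteq\Phi(J^mT'_{n,m})\subseteq J^{n+m+1}.
$$
Hence they are also fixed by $\Phi$, and the same argument applies with
each new factor placed on the left.
\end{proof}

\begin{corollary}\label{cor:kasch}
Let $R$ be a right Kasch right simple-injective ring that is left or right
perfect. Then $R$ is semiprimary and right self-injective.
\end{corollary}

\begin{proof}
T-nilpotence of $J$ excludes one of the two sequences in
Proposition~\ref{prop:sequence}. Hence $J^m=J^{m+1}$ for some $m$, and
$J^m=0$ by Lemma~\ref{lem:stable}. Now apply Lemma~\ref{lem:semiprimary}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:simple}}]
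A left perfect right simple-injective ring is right Kasch by
Lemma~\ref{lem:socle}(3). The theorem therefore follows from
Corollary~\ref{cor:kasch}.
\end{proof}

\section{Endomorphism rings of injective objects}\label{sec:endo}

In this section, $E$ is an injective object of a Grothendieck category,
$\Lambda=\End(E)$, and $J=J(\Lambda)$. We construct a subobject of $E$ on
which $J$ induces a complete ideal of endomorphisms. We then prove
Theorem~\ref{thm:endo} and apply it to rings and modules.

\subsection{A complete quotient of the radical}\label{sec:complete}

Define subobjects of $E$ by
$$
 K_n=\bigcap_{a\in J^n}\ker a\quad(n\ge0),\qquad K=\sum_{n\ge0}K_n.
$$
Then $0=K_0\subseteq K_1\subseteq\cdots$. Each $K_n$ is invariant under
$\Lambda$, and every element of $J$ maps $K_n$ into $K_{n-1}$ for $n\ge1$.
Since $E$ is injective, every endomorphism of $K$ extends to $E$, and
therefore preserves every $K_n$. It follows that
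$$
 \begin{aligned}
 H&=\{f\in\End(K):f(K_n)\subseteq K_{n-1}\text{ for every }n\ge1\},\\
 H_m&=\{f\in H:f(K_m)=0\}\qquad(m\ge1)
 \end{aligned}
$$
are ideals of $\End(K)$, with $H^m\subseteq H_m$.

Give $H$ the group topology in which the $H_m$ form a basis of neighborhoods
of zero. Multiplication is continuous because the $H_m$ are ideals. Since
$K$ is the direct limit of the $K_m$, this topology is Hausdorff, and every
Cauchy sequence converges in $H$. Thus $H$ is completely metrizable.

\begin{lemma}\label{lem:restriction}
Restriction to $K$ maps $J$ onto $H$.
\end{lemma}

\begin{proof}
We have already seen that restriction maps $J$ into $H$. Let $f\in H$.
We first show that $\ker f$ is essential in $K$.
Let $X\subseteq K$ satisfy $X\cap\ker f=0$. Then $f|_X$ is a monomorphism.
By injectivity, there is $g\in\Lambda$ such that $gf|_X$ is the inclusion of
$X$ in $E$. The element $h=(g|_K)f$ of $H$ is the identity on $X$, and $h^n$
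vanishes on $K_n$. Hence $X\cap K_n=0$ for every $n$. Exactness of direct
limits gives $X=\sum_n(X\cap K_n)=0$.

Write $E=E_0\oplus E_1$, where $E_0$ is an injective envelope of $K$.
Extend $f$ to a morphism $E_0\to E$, and then by zero on $E_1$. The
resulting endomorphism $a\in\Lambda$ has essential kernel, since its kernel
contains $\ker f\oplus E_1$.

For each $s\in\Lambda$, the kernel of $1-sa$ meets $\ker a$ trivially, so
$1-sa$ is a monomorphism. Its image is a direct summand of $E$ containing
$\ker a$, and hence equals $E$. Thus $1-sa$ is invertible for every $s$,
and $a\in J$.
\end{proof}

\begin{proposition}\label{prop:baire}
If $J$ is left or right T-nilpotent, then $K_N=K_{N+1}$ for some $N\ge1$.
\end{proposition}

\begin{proof}
Assume that $J$ is right T-nilpotent. In the other case, reverse all the
products below. By Lemma~\ref{lem:restriction}, the ideal $H$ is right
T-nilpotent. Therefore the completely metrizable space $\prod_{i\ge1}H$ is
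the union of the closed sets
$$
 X_q=\{(f_i)_{i\ge1}:f_q\cdots f_2f_1=0\}\qquad(q\ge1).
$$
By the Baire category theorem, some $X_q$ has an interior point $(f_i)_i$.
Thus there is $m\ge1$ such that
\begin{equation}\label{eq:baire}
 (f_q+h_q)\cdots(f_2+h_2)(f_1+h_1)=0
 \qquad(h_1,\ldots,h_q\in H_m).
\end{equation}
Subtracting the instance of \eqref{eq:baire} with $h_1=0$ replaces the factor
$f_1+h_1$ by $h_1$. Doing the same in each of the other variables gives
$h_q\cdots h_1=0$ for all $h_1,\ldots,h_q\in H_m$.

Since $H^m\subseteq H_m$, we obtain $H^N=0$ for $N=mq$. Hence every element
of $J^N$ vanishes on $K$. This means that $K=K_N$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:endo}}]
Choose $N$ as in Proposition~\ref{prop:baire}.

(1) For $b\in\Lambda$, one has $J^nb=0$ if and only if $\im b\subseteq K_n$.
Thus $J^Nb\ne0$ implies $J^{N+1}b\ne0$, and then $J^Nab\ne0$ for some
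$a\in J$. If $J^N\ne0$, we may start with $b=1$ and obtain a sequence in $J$
with $a_n\cdots a_1\ne0$ for every $n$. This contradicts right T-nilpotence.

(2) Every $c\in J$ vanishes on every simple subobject $U$ of $E$.
Indeed, otherwise $c|_U$ is a monomorphism, and injectivity gives
$s\in\Lambda$ such that the unit $1-sc$ vanishes on $U$.

Suppose that $K_N\ne E$, and choose a simple subobject $T/K_N$ of $E/K_N$.
For $a\in J^N$, the object $a(T)$ is a quotient of $T/K_N$, so it is simple
or zero. Hence every element of $J^{N+1}$ vanishes on $T$. This gives
$T\subseteq K_{N+1}=K_N$, a contradiction. Therefore $K_N=E$ and $J^N=0$.
\end{proof}

\subsection{Consequences for rings and modules}\label{sec:consequences}

We identify a ring $R$ with $\End(R_R)$ by left multiplication.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Condition~(1) implies conditions~(2) and~(3), and condition~(2) implies
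condition~(4). Theorem~\ref{thm:simple} gives $(4)\Rightarrow(1)$.
Theorem~\ref{thm:endo}(1), applied to $E=R_R$, gives $(3)\Rightarrow(1)$.
Lemma~\ref{lem:socle}(3) gives $(1)\Rightarrow(5)$, and
Corollary~\ref{cor:kasch} gives the converse.
The last assertion holds because a semiprimary ring is semiperfect and has
essential right socle.
\end{proof}

Nicholson and Yousif proved that a left perfect right simple-injective ring
is QF if and only if its second socle is countably generated as a left
module (see \cite{NY}). The second right socle of such a ring is $l(J^2)$.
The implication $(3)\Rightarrow(4)$ of Corollary~\ref{cor:main} carries this
criterion over to right perfect rings.

\begin{corollary}\label{cor:QF}
A right perfect right self-injective ring $R$ is QF if and only if
$l(J(R)^2)$ is countably generated as a left ideal.
\end{corollary}

Theorem~\ref{thm:endo} does not require the endomorphism ring to be
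semilocal. It therefore also applies to semiartinian rings.

\begin{corollary}\label{cor:semiartinian}
Let $R$ be a right self-injective ring. If $R_R$ or ${}_RR$ is semiartinian,
then $J(R)$ is nilpotent.
\end{corollary}

\begin{proof}
Suppose that $R_R$ is semiartinian. For $a\in R$, let $h(a)$ be the least
ordinal indexing a term of the right socle series that contains $a$.
If $a\ne0$, then $h(a)$ is a successor ordinal, and $h(ab)<h(a)$ for every
$b\in J(R)$. Hence $J(R)$ is left T-nilpotent, and
Theorem~\ref{thm:endo}(2) applies. If ${}_RR$ is semiartinian, the symmetric
argument shows that $J(R)$ is right T-nilpotent, and
Theorem~\ref{thm:endo}(1) applies.
\end{proof}

\begin{corollary}\label{cor:modules}
Let $M$ be a quasi-injective or pure injective right module over a ring $R$.
If $\End(M)$ is right perfect, then it is semiprimary. In particular, a right
perfect ring $R$ is semiprimary whenever $R_R$ is pure injective.
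\end{corollary}

\begin{proof}
A quasi-injective module $M$ is an injective object of the Grothendieck
category $\sigma[M]$, the full subcategory of modules subgenerated by $M$
(see \cite[Sections 15 and 16]{Wisbauer}). The functor $M\mapsto M\otimes_R-$
is a full embedding into the Grothendieck category of additive functors on
finitely presented left $R$-modules, and it sends pure injective modules to
injective objects (see \cite[Section 12.1]{Prest}). In both cases, $\End(M)$
is the endomorphism ring of an injective object, and
Theorem~\ref{thm:endo}(1) applies.
\end{proof}

\section{Examples}\label{sec:examples}

We close with three examples, all based on familiar constructions.
The first shows that Theorem~\ref{thm:simple} fails if only finitely
generated right ideals are tested, even for commutative rings.
Let $k$ be a field.

\begin{example}\label{ex:finite}
Let $R$ be the commutative $k$-algebra with basis $1$, $z$, and $x_i^j$ for
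$1\le j\le i$, whose multiplication is determined by
$$
 x_i^{i+1}=z,\qquad x_ix_{i'}=0\ (i\ne i'),\qquad zx_i=z^2=0.
$$
This ring is local. Its radical is the union of the finite-dimensional
ideals $I_n=(x_1,\ldots,x_n)$, and $I_nJ^{n+1}=0$. Thus $R$ is perfect.
It is not semiprimary, since $x_i^{i+1}\ne0$ for every $i$.

Let $\tau:R\to k$ extract the coefficient of $z$. The bilinear form
$\tau(ab)$ is nondegenerate. Let $I$ be a proper finitely generated ideal,
and let $f:I\to R$ be a homomorphism. Since $I$ is finite-dimensional, there
is $c\in R$ with $\tau(f(x))=\tau(cx)$ for every $x\in I$. Then
$\tau((f(x)-cx)b)=0$ for every $b\in R$, so $f(x)=cx$. Hence every
homomorphism from a finitely generated ideal to $R$ is a multiplication.
\end{example}

\begin{example}\label{ex:kasch}
Let $e_{ij}$, for $i,j\ge1$, be the infinite matrix units over $k$.
Let $J$ be the span of the $e_{ij}$ with $i<j$, and set $R=k1+J$
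(compare \cite{Bass}). Left multiplication by an element of $J$ lowers the
largest index of a nonzero row of an element of $J$. Thus $J$ is right
T-nilpotent, and $R$ is a right perfect local ring. It is not semiprimary.

If the $j$th column of $a\in R$ is nonzero, then $ae_{j,j+1}\ne0$. Hence
$\Soc(R_R)=l(J)=0$, and $R$ is trivially right simple-injective.
So the Kasch hypothesis cannot be removed from Corollary~\ref{cor:main}(5).
\end{example}

\begin{example}\label{ex:nil}
Let $V$ be the ring of power series in $t$ over $k$ whose supports are
well-ordered sets of nonnegative real numbers. Every proper homomorphic
image of $V$ is self-injective (see \cite{Levy}). The radical of the local
ring $V/tV$ is nil, nonzero, and idempotent. Thus T-nilpotence in
Theorem~\ref{thm:endo} cannot be weakened to the condition that $J$ be nil.
\end{example}

\end{document}
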